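\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ZZ}{{\mathbb Z}} \newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}} \newcommand{\EE}{{\mathcal E}}
\newcommand{\eins}{\mathbf 1} \newcommand{\QED}{\hspace*{\fill}Q.E.D.}
\begin{document}

\title{\bf A short proof of the Rehren--Tuneke fusion rules \\
for the Virasoro algebra with $c=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At central charge $c=1$, the product of a discrete Virasoro sector
$h=s^2$, $s\in\frac12\NN_0$, with a continuum sector $h=q^2$,
$q\notin\frac12\ZZ$, is the direct sum of the sectors $h=(q+m)^2$,
$m=-s,\dots,s$. We derive this rule from the addition of $U(1)$
charges. The link is a gauge invariant endomorphism of the $SU(2)$
current algebra, obtained by comparing two realizations of the vacuum
state on an interval. All spins are treated at once, and neither
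products of states nor subfactor theory are needed.
\end{abstract}

\section{Introduction}
Superselection charges are multiplied by composing localized
endomorphisms \cite{DHR}. These endomorphisms are seldom known
explicitly. An exception is the $U(1)$ current algebra, where they
shift the current by a function, so that charges simply add \cite{BMT}.

The algebra $A$ of the chiral stress-energy tensor with $c=1$ lies in
a $U(1)$ current algebra $C$, which in turn lies in the $SU(2)$
current algebra $B$ at level one. Rehren and Tuneke \cite{RT} found
the fusion rules of the discrete sectors of $A$ with its continuum
sectors. They decomposed products of states in the sense of
Fredenhagen \cite{F} by a calculation with the current modes,
identified the components by their partition functions, and perturbed
the states in order to reach the whole DHR product. They also noticed
that $C$ might be useful, but their method would have required an
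explicit conditional expectation from $C$ onto $A$.

A second derivation, the closest to ours, is due to Xu
\cite[Prop.~4.5]{X}. It is a by-product of his determination of the
principal graphs of endomorphisms induced from $A$ to its extensions,
among them $C$. That analysis draws on the strong additivity of $A$,
on $\alpha$-induction for inclusions of infinite index, and on the
Jones index of the sector $h=\frac14$.

In this letter we keep Xu's idea of extending the discrete sector to
$C$, but construct the extension directly. We tensor a representation
of $B$ with the spin $s$ representation of $SU(2)$. A gauge invariant
vector in this space reproduces the vacuum state outside a given
interval, and the Reeh--Schlieder argument shows that it is cyclic. The
resulting unitary defines a localized endomorphism of $B$ which
preserves both $A$ and $C$. On $A$ it carries the sector $h=s^2$, and
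on $C$ it carries the charges $-s,\dots,s$. The fusion rules follow at
once.

\section{Derivation of the fusion rules}
We work with nets of von Neumann algebras on the circle. Intervals $J$
are open, non-empty and non-dense, and $J'$ is the interior of the
complement of $J$. In every conformal net $N$, the algebras $N(J)$ are
type III factors with the vacuum $\Omega$ as a cyclic and separating
vector. They satisfy Haag duality, $N(J')'=N(J)$, and additivity:
$N(J)$ is generated by the algebras of any family of intervals with
union $J$ \cite{GF,FJ,GL}.

A representation $\pi$ is a family of normal representations $\pi_J$
of the $N(J)$ on one separable Hilbert space, compatible with
inclusions. A representation $\rho$ on the vacuum space is localized
in $I$ if $\rho_{I'}$ is the identity. By Haag duality, $\rho_J$ is
then an endomorphism of $N(J)$ for every $J\supset I$. The DHR product
$[\pi]\times[\rho]$ is the class of the representation given by
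\begin{equation}\label{prod}
\pi_J\circ\rho_J\qquad(J\supset I).
\end{equation}
These intervals cover the circle, so they determine the representation
by additivity. The product depends only on the two classes, is
commutative, and distributes over direct sums \cite{FRS,GF,GL}.

Let $G=SU(2)$, let $D$ be its diagonal subgroup, and let $V_j$ be its
spin $j$ representation. Superscripts $G$ and $D$ denote invariants.
The modes of the Cartan current $j^3$ are normalized by
$[Q^3_n,Q^3_m]=\frac12n\delta_{n+m,0}$, and $[h]$ is the sector of $A$
with ground state energy $h$. We use the following standard
description of the three algebras.

\begin{itemize}
\item[(a)] The vacuum representation $H$ and the spin $\frac12$
representation of $B$ are irreducible. In each of them the rotations
are implemented by $e^{itL_0}$ with $L_0\geq0$, and the global gauge
automorphisms $\gamma_k$, $k\in G$, by a continuous unitary
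representation commuting with $L_0$ \cite{GF}. The vacuum is
$G$-invariant. One has $A(J)=B(J)^G$, and the net of $j^3$ is
$C(J)=B(J)^D$. The vacuum spaces of $A$ and $C$ are $H^G$ and $H^D$
\cite{R,BMT}.

\item[(b)] The Fock representations $\sigma_q$ of $C$, with charge
$Q^3_0=q\in\RR$, arise by shifting $j^3$ by $q$ times a fixed bump
function. Hence $[\sigma_q]\times[\sigma_p]=[\sigma_{q+p}]$
\cite{BMT}. Comparison of characters gives their restrictions to $A$
\cite{KR,Ca}:
\begin{equation}\label{fock}
S_q:=[\sigma_q\vert_A]=
\begin{cases}
[q^2] & \text{if } q\notin\frac12\ZZ,\\[1mm]
\bigoplus_{j\in\vert q\vert+\NN_0}\,[j^2] & \text{if } q\in\frac12\ZZ.
\end{cases}
\end{equation}

\item[(c)] The representation $K$ of $B$ with spin
$\epsilon\in\{0,\frac12\}$ decomposes as
$$K=\bigoplus_{m\in\epsilon+\ZZ}K_m
=\bigoplus_{j\in\epsilon+\NN_0}V_j\otimes M_j.$$
In the first sum, $K_m$ is the eigenspace $Q^3_0=m$ of the generator of
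$D$, and $C$ acts on it by $\sigma_m$. In the second, $G$ acts on $V_j$,
and $A$ acts on $M_j$ in the sector $[j^2]$ \cite{FK,S,R}.
\end{itemize}

Fix $s\in\frac12\NN_0$, choose $K$ with $\epsilon\in s+\ZZ$, and put
$$\EE=V_s\otimes K.$$
The group $G$ acts on both factors, while $B$ and $L_0$ act on the
second only. We call this representation of $B$ by the name $\tau$. The
action of $G$ implements $\gamma_k$ in $\tau$, so $A$ preserves $\EE^G$
and $C$ preserves $\EE^D$. The space $(V_s\otimes V_j)^G$ has dimension
$\delta_{sj}$, and $V_s$ has the weights $-s,-s+1,\dots,s$, each once.
Thus (c) gives
\begin{equation}\label{inv}
\EE^G\cong M_s\quad\text{under }A,\qquad\qquad
\EE^D\cong\bigoplus_{m=-s}^sK_m\quad\text{under }C.
\end{equation}

Our first step is the usual Reeh--Schlieder argument.

\vskip2mm{\bf 2.1.~Lemma:} For every interval $J$, the closed linear
span $X$ of $\tau(B(J))\,\EE^G$ is all of $\EE$.\vskip2mm

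{\it Proof:} Let $\zeta\perp X$, $\xi\in\EE^G$, and $b\in B(J_0)$ with
$\overline{J_0}\subset J$. The rotations preserve $\EE^G$, so
$(\zeta,e^{itL_0}\tau(b)\xi)$ vanishes for small real $t$. Since
$L_0\geq0$, this function is continuous on the closed upper half-plane
and holomorphic inside, so it vanishes for all $t$. By additivity, such
$b$ are $\sigma$-weakly dense in $B(J)$. Hence $X$ is rotation
invariant.

It follows that $X$ is invariant under the algebras of all rotated
copies of $J$, and by additivity under all of $\tau$. As $K$ is
irreducible, $X=V\otimes K$ for a subspace $V\subset V_s$. Because $X$
is non-zero and $G$-invariant, so is $V$. Therefore $V=V_s$. \QED

\vskip2mm{\bf 2.2.~Lemma:} For every interval $I$ there is a unitary
$W:H\to\EE$ which intertwines the actions of $B(I')$ and of
$G$.\vskip2mm

{\it Proof:} Any two non-zero normal representations of a type III
factor on separable spaces are unitarily equivalent. So there is a
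unitary $u:H^G\to\EE^G$ intertwining the actions of $A(I')$. Put
$\xi=u\Omega$. For $b\in B(I')$, the Haar average
$\mu(b)=\int_G\gamma_k(b)\,dk$ lies in $A(I')$. Since $\xi$ and
$\Omega$ are $G$-invariant,
$$(\xi,\tau(b)\xi)=(\xi,\tau(\mu(b))\xi)
=(\Omega,\mu(b)\Omega)=(\Omega,b\,\Omega).$$
Thus $W(b\,\Omega):=\tau(b)\xi$ extends to an isometry on $H$ which
intertwines $B(I')$. It intertwines $G$, again because $\xi$ and
$\Omega$ are invariant. Its range is invariant under $\tau(B(I'))$ and
contains $u\,\overline{A(I')\Omega}=\EE^G$. By Lemma 2.1, $W$ is onto.
\QED

\vskip2mm
With the help of $W$, a product of sectors of $A$ can be evaluated in $C$.

\vskip2mm{\bf 2.3.~Proposition:} For all $s\in\frac12\NN_0$ and
$q\in\RR$,
$$S_q\times[s^2]=\bigoplus_{m=-s}^sS_{q+m}.$$

{\it Proof:} The representation $\rho=W^*\tau(\,\cdot\,)W$ of $B$ is
localized in $I$. For $J\supset I$, the endomorphism $\rho_J$ of $B(J)$
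commutes with all $\gamma_k$, because $W$ intertwines $G$. It therefore
restricts to endomorphisms of $A(J)$ and of $C(J)$. These belong to the
localized representations $\rho^A$ and $\rho^C$ obtained by restricting
$\rho$ to $A$ on $H^G$, and to $C$ on $H^D$. Since $WH^G=\EE^G$ and
$WH^D=\EE^D$, formula (\ref{inv}) says that
$$[\rho^A]=[s^2],\qquad\qquad[\rho^C]=\bigoplus_{m=-s}^s[\sigma_m].$$

Now consider the maps $(\sigma_q)_J\circ\rho_J$ for $J\supset I$. On
the algebras $C(J)$ they represent, by (\ref{prod}) and (b), the class
$[\sigma_q]\times[\rho^C]=\bigoplus_m[\sigma_{q+m}]$. So their
restrictions to the algebras $A(J)$ represent $\bigoplus_mS_{q+m}$. By
(\ref{prod}), the same restrictions represent $S_q\times[\rho^A]$. \QED

\vskip2mm
If $q\notin\frac12\ZZ$, then no $q+m$ lies in $\frac12\ZZ$, and the
first line of (\ref{fock}) applies to every term. Setting $s=q_1$,
$q=q_2$ and $m=q_1-\nu$, we arrive at the result of
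\cite[Cor.~2.4]{RT}.

\vskip2mm{\bf 2.4.~Corollary:} For $q_1\in\frac12\NN_0$ and
$q_2\in\RR\setminus\frac12\ZZ$, the DHR product of the sectors
$[q_1^2]$ and $[q_2^2]$ is
$$[q_1^2]\times[q_2^2]=\bigoplus_{\nu=0}^{2q_1}\;[(q_1+q_2-\nu)^2].$$

\section{Comments}
The proof gives a unitary equivalence for the whole DHR product, as a
representation on the circle. Completeness and multiplicities therefore
need no separate discussion. The only fusion rule put in is the
addition of $U(1)$ charges. We did not use strong additivity or any
statistical dimension, and no conditional expectation from $C$ onto $A$
had to be computed.

Two discrete sectors can be multiplied as well. For $t\in\frac12\NN_0$
we have $S_t=[t^2]\oplus S_{t+1}$, so Prop.~2.3 gives
$$\bigl([t^2]\times[s^2]\bigr)\oplus\bigoplus_{m=-s}^sS_{t+1+m}
=\bigoplus_{m=-s}^sS_{t+m}.$$
The right-hand side is a sum of irreducibles with finite
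multiplicities, so common terms may be cancelled. This leaves
$([t^2]\times[s^2])\oplus S_{t+s+1}=S_{t-s}$, that is,
$$[t^2]\times[s^2]=\bigoplus_{j=\vert t-s\vert}^{t+s}[j^2].$$
These are the known $SU(2)$ rules (cf.\ \cite{R,X}). The product states
of \cite{RT} do not reproduce them, because the maps used there are
only asymptotically localized.

We did not need the states $\omega^{(\nu)}_{q_1,q_2}$ whose sectors are
determined in \cite[Prop.~2.3]{RT}. That statement, too, can be read
off from (\ref{fock}), essentially as in the original. The state
$\omega^{(\nu)}_{q_1,q_2}$ is given by a vector of charge $Q^3_0=-\nu$
in $H$, after the shift $Q^3_n\mapsto Q^3_n+(q_1+q_2)\delta_{n,0}$. By
(c), the shifted current acts on this charge space by
$\sigma_{q_1+q_2-\nu}$. The GNS representation is thus a non-zero
subrepresentation of $S_{q_1+q_2-\nu}$. It is the irreducible sector
$[(q_1+q_2-\nu)^2]$ if $q_2\notin\frac12\ZZ$, and otherwise a sum of
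sectors $[j^2]$ with $j\in\vert q_1+q_2-\nu\vert+\NN_0$.

Lemma 2.2 is a variant of a construction of Doplicher, Haag and Roberts
\cite{DHRfix,DR}. For integer $s$ one has $K=H$, the components of $W^*$
form a multiplet of isometries $\psi_m\in B(I)$, and
$\rho=\sum_m\psi_m(\,\cdot\,)\psi_m^*$ is the familiar implementation
of a sector by charged fields. Allowing $K\neq H$ includes the
half-integer spins without enlarging the field algebra. For finite
groups, the passage from equivariant representations to their invariant
vectors is part of the orbifold theory of M\"uger \cite{M} and
Mar\'in-Salvador \cite{MS}. The principle that extending a sector to
the fixed points of a subgroup amounts to restricting a group
representation appears, also for finite groups, in
\cite[Sect.~4.2]{BE}. None of these results is assumed above.

The product of two continuum sectors is beyond this argument, since
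neither factor occurs in a representation of $B$.

\end{document}
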